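# Beyond the topological bound for the local chromatic number of Kneser graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological methods show that a $t$-chromatic Kneser graph has local chromatic number at least about $t/2$. This bound is attained by Schrijver's subgraphs, which have the same topological parameters. We prove that the local chromatic number of the Kneser graph itself is at least $(3t+2)/4$, and that it equals $t$ for $t\le 6$. The lower bound holds for the Kneser graph of an arbitrary set system, with $t$ replaced by Dol'nikov's colourability defect. The proof combines Ky Fan's theorem with a new sharp inequality for monotone set families.

## 1. Introduction

The *local chromatic number* $\psi(G)$ is the least $r$ for which $G$ has a proper colouring, with any number of colours, such that every closed neighbourhood contains at most $r$ colours [5]. It lies between the fractional chromatic number and the chromatic number [8]. This led Simonyi and Tardos [14, 15] to study it on graphs for which those two parameters are far apart.

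The prime example is the Kneser graph $\mathrm{KG}(n,k)$, $n\ge 2k$. Its vertices are the $k$-subsets of $[n]$, and disjoint sets are adjacent. Its chromatic number is $t=n-2k+2$ by Lovász's theorem [9], but its local chromatic number is unknown.

### Previous results

To my knowledge, the best previous results are the following.

* Simonyi and Tardos [14] proved $\psi(\mathrm{KG}(n,k))\ge\lceil t/2\rceil+1$. Simonyi, Tardos and Vrećica [16] sharpened this to $\lfloor t/2\rfloor+2$ for $t\ge3$.
* A neighbourhood induces $\mathrm{KG}(n-k,k)$, which gives $\psi(\mathrm{KG}(n,k))\ge n-3k+3$ (see [1]). This says nothing when $n<3k$.
* The equality $\psi=\chi$ is known for $k\le2$ [14], for $k=3$ (Attias and Haviv [1]), and for $t\le4$ [16].

The factor $1/2$ is a real limit of the topological bounds. The Schrijver graph $\mathrm{SG}(n,k)\subseteq\mathrm{KG}(n,k)$ has a box complex with the same connectivity, index and coindex as that of the Kneser graph. Yet $\psi(\mathrm{SG}(n,k))=\lfloor t/2\rfloor+2$ for fixed $t\ge3$ and large $k$ [14, 16].

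### New results

Let $\mathcal F$ be a family of nonempty subsets of $[n]$. The graph $\mathrm{KG}(\mathcal F)$ has vertex set $\mathcal F$, with disjoint sets adjacent. The *colourability defect* $\operatorname{cd}(\mathcal F)$ is the minimum of $n-|A|-|B|$ over disjoint $A,B\subseteq[n]$, neither of which contains a member of $\mathcal F$. For the family of all $k$-sets it equals $n-2k+2$.

Dol'nikov [3] proved $\chi(\mathrm{KG}(\mathcal F))\ge\operatorname{cd}(\mathcal F)$. The known local version, for graphs with an edge, is $\psi\ge\lceil\operatorname{cd}(\mathcal F)/2\rceil+1$ ([14]; see also [12]).

**Theorem 1.** *If $\mathrm{KG}(\mathcal F)$ has an edge, then*
$$\psi(\mathrm{KG}(\mathcal F))\ \ge\ \frac{3\operatorname{cd}(\mathcal F)+2}{4}.$$
*In particular, $\psi(\mathrm{KG}(n,k))\ge\frac34\chi(\mathrm{KG}(n,k))+\frac12$ for all $n\ge2k$.*

**Theorem 2.** *If $\chi(\mathrm{KG}(n,k))\le6$, then $\psi(\mathrm{KG}(n,k))=\chi(\mathrm{KG}(n,k))$.*

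For $\mathrm{KG}(n,k)$, these theorems improve all the bounds above whenever $k\ge4$ and $2k+3\le n\le6k-5$. They also have two qualitative consequences.

First, for every fixed $t\ge5$ and all large $k$, the Kneser graph has strictly larger local chromatic number than its Schrijver subgraph. The ratio is at least $3/2-o(1)$ as $t\to\infty$.

Second, the colourability defect is the weakest bound on $\chi$ in the hierarchy of Matoušek and Ziegler [11]. Nevertheless, a large defect forces a larger local chromatic number than the same value of any topological bound in that hierarchy does.

The paper does not decide whether $\psi=\chi$ for all Kneser graphs.

### Outline

Suppose that closed neighbourhoods contain at most $r$ colours. We look for two disjoint sets that contain no member of $\mathcal F$ and miss few points of $[n]$.

Ky Fan's theorem supplies a suitable random bipartition of $[n]$ in which fewer than $2r$ points are placed at random. We erase each of these points with probability at most $1/3$. After this, any increasing event of original probability at most $1/2$ can be destroyed by deleting only $1/3$ of a point on average. In the main case there are $r$ such events on each side. The total loss is therefore about $2r/3+2r/3$, which bounds the defect.

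Several ingredients have precedents. Measures of intersecting families were applied to Kneser colourings by Alon and by Szemerédi (see [13, Appendix B]). Borsuk–Ulam arguments followed by independent rounding appear in non-additive discrepancy theory [4, 7]. The auxiliary labels in Lemma 6 are in the spirit of Matoušek's proof of Kneser's conjecture [10].

## 2. A deletion inequality

An *up-set* is a family $\mathcal V\subseteq2^{[n]}$ closed under taking supersets. Define
$$\tau_{\mathcal V}(S)=\min\{|Z|:Z\subseteq S,\ S\setminus Z\notin\mathcal V\}.$$
This is finite unless $\mathcal V=2^{[n]}$. Taking the union of deletion sets shows that, for up-sets,
$$\mathcal V\subseteq\mathcal V_1\cup\dots\cup\mathcal V_m
\quad\Longrightarrow\quad
\tau_{\mathcal V}\le\tau_{\mathcal V_1}+\dots+\tau_{\mathcal V_m}. \tag{1}$$

For $x\in[0,1]^n$, let $\mu_x$ be the law of the random set containing each $i$ independently with probability $x_i$. Put
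$$\theta(s)=\max\{0,\ s-\tfrac16,\ 2s-1\}\qquad(0\le s\le1).$$
The function $\theta$ is continuous and fixes $0$ and $1$. For $0<s<1$ it satisfies $s-\frac16\le\theta(s)<s$. The *thinned* random set $Y_x$ contains each $i$ independently with probability $\theta(x_i)$.

**Lemma 3.** *Let $\mathcal V$ be an up-set with $\mu_x(\mathcal V)\le\frac12$. Then*
$$\mathbb E\,\tau_{\mathcal V}(Y_x)\le\tfrac13,$$
*and the inequality is strict if $\mu_x(\mathcal V)<\frac12$.*

Equality holds for $\mathcal V=\{S:1\in S\}$ and $x_1=\frac12$. Some thinning is necessary: for the majority family and a uniformly random set, the expectation has order $\sqrt n$.

We prove a stronger statement by induction. Put
$$\alpha(p)=\frac{p+2p^2}{3},\qquad
\beta(p)=(1-p)\left(\tfrac52-p\right),\qquad
\varphi_b(j)=\min(j,1)+b\,(j-1)_+,$$
where $z_+=\max(z,0)$ and $\varphi_0(\infty)=1$. On $[0,1]$, the function $\beta$ is convex and decreasing, with $\beta(\frac12)=1$ and $\beta(1)=0$.

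**Lemma 4.** *For every up-set $\mathcal V$ and every $x\in[0,1]^n$, with $p=\mu_x(\mathcal V)$,*
$$\mathbb E\,\varphi_{\beta(p)}\bigl(\tau_{\mathcal V}(Y_x)\bigr)\le\alpha(p).$$

This implies Lemma 3. Indeed, $\varphi_{\beta(p)}(j)\ge j$ for $p\le\frac12$, and $\alpha$ is strictly increasing with $\alpha(\frac12)=\frac13$.

*Proof.* If $\mathcal V$ is empty, both sides are $0$. If $\mathcal V=2^{[n]}$, both sides are $1$. This covers $n=0$, so assume $n\ge1$ and $\emptyset\notin\mathcal V$.

Consider the two up-sets on $[n-1]$
$$\mathcal V_0=\{S:S\in\mathcal V\},\qquad \mathcal V_1=\{S:S\cup\{n\}\in\mathcal V\}.$$
Let $p_0\le p_1$ be their measures under $(x_1,\dots,x_{n-1})$. Write
$$s=x_n,\quad y=\theta(s),\quad \tau_i=\tau_{\mathcal V_i},\quad \alpha_i=\alpha(p_i),\quad b_i=\beta(p_i),\quad b=\beta(p).$$
Then $p=(1-s)p_0+sp_1$, we have $b_0\ge b\ge b_1\ge0$, and $\tau_0$ is finite. For $S\subseteq[n-1]$,
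$$\tau_{\mathcal V}(S)=\tau_0(S),\qquad
\tau_{\mathcal V}(S\cup\{n\})=\min\{\tau_1(S),\ \tau_0(S)+1\}.$$

**Step 1: reduction to a numerical inequality.** Put $u=(\tau_0-1)_+$. Pointwise,
$$\varphi_b(\tau_0)=\varphi_{b_0}(\tau_0)-(b_0-b)u$$
and
$$\begin{aligned}
\varphi_b(\min\{\tau_1,\tau_0+1\})
&\le\varphi_{b_1}(\tau_1)+(b-b_1)\tau_0\\
&\le\varphi_{b_1}(\tau_1)+(b-b_1)\bigl(\varphi_{b_0}(\tau_0)+u\bigr).
\end{aligned}$$
Add these with weights $1-y$ and $y$. Since $y\le s$ and $\beta$ is convex, the coefficient of $u$ is
$$b-(1-y)b_0-yb_1\ \le\ b-(1-s)b_0-sb_1\ \le\ 0.$$
By the induction hypothesis, it therefore suffices to prove
$$(1-y)\alpha_0+y\alpha_1+y(b-b_1)\alpha_0\le\alpha(p). \tag{2}$$

Let $\delta=p_1-p_0$. Since $\alpha$ and $\beta$ are quadratic,
$$\alpha(p)-(1-y)\alpha_0-y\alpha_1
=\frac{\delta}{3}\Bigl[(s-y)(1+2p_0+2p_1)-2s(1-s)\delta\Bigr]$$
and
$$b-b_1=(1-s)\,\delta\left(\tfrac72-p-p_1\right)\le(1-s)\,\delta\left(\tfrac72-p_0-p_1\right).$$
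Put $Q=p_0(1+2p_0)(\frac72-p_0-p_1)\ge0$. Then (2) follows from
$$y(1-s)\,Q\le(s-y)(1+2p_0+2p_1)-2s(1-s)\delta. \tag{3}$$

**Step 2: a bound on $Q$.** We claim that
$$Q\le\tfrac{24}{25}(1+5p_0-p_1). \tag{4}$$
Both sides are affine in $p_1\in[p_0,1]$, so it suffices to check the endpoints. At $p_1=1$,
$$Q=p_0\left(\tfrac92-2(1-p_0)^2\right)\le\tfrac{24}{5}p_0.$$
At $p_1=p_0$,
$$24(1+4p_0)-25Q=(5p_0-4)^2\left(4p_0+\tfrac75\right)+\tfrac12p_0+\tfrac85>0.$$

**Step 3: proof of (3).**

* If $s\le\frac16$, then $y=0$. The left side is zero and the right side is nonnegative.
* If $\frac16\le s\le\frac56$, then $s-y=\frac16$ and $y(1-s)\le\frac{25}{144}$. By (4), the left side is at most $\frac16(1+5p_0-p_1)$. Since $2s(1-s)\le\frac12$, the right side is at least this.
* If $s\ge\frac56$, then $s-y=1-s$. The right side is at least $(1-s)(1+4p_0)$. By (4), the left side is at most this. ∎

*Remark.* Lemma 3 alone gives a topology-free proof of $\chi(\mathrm{KG}(n,k))\ge n-3k+3$. Take $x=(\frac12,\dots,\frac12)$. Each colour class generates an up-set of measure at most $\frac12$, so (1) gives $n/3-(k-1)\le\chi/3$.

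## 3. A topological lemma

For $x\in[0,1]^n$ write $\bar x=(1-x_1,\dots,1-x_n)$. Let $N(x)$ be the number of *fractional* coordinates of $x$, that is, coordinates in $(0,1)$. We model the $D$-sphere by $\Sigma^D=\partial[-1,1]^{D+1}$. A set $C\subseteq\Sigma^D$ is *antipodal-free* if $C\cap(-C)=\emptyset$.

We use the following consequence of Ky Fan's theorem [6].

**Fan's theorem.** *Let $C_1,\dots,C_M$ be closed antipodal-free subsets of $\Sigma^D$ such that the sets $C_i\cup(-C_i)$ cover $\Sigma^D$. Then some point belongs to $C_i\cup(-C_i)$ for at least $D+1$ indices $i$.*

**Lemma 5.** *Let $P\subseteq[0,1]^n$ be a nonempty convex polytope invariant under $x\mapsto\bar x$. There is a continuous map $f:\Sigma^D\to P$ with $f(-\xi)=\overline{f(\xi)}$ that sends each $j$-dimensional face of $\Sigma^D$ into the $j$-skeleton of $P$.*

*Proof.* Proceed by induction on $j$, choosing one face from each opposite pair. Map a chosen vertex to any vertex of $P$. For $j\ge1$, the map on the boundary of a chosen $j$-face extends over that face, because the $j$-skeleton of a convex polytope is $(j-1)$-connected. Define the map on the opposite face by symmetry. ∎

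**Lemma 6.** *Let $D\ge1$, and let $g,p_1,\dots,p_m:[0,1]^n\to\mathbb R$ be continuous, with*
$$g(\bar x)=-g(x),\qquad p_a(x)+p_a(\bar x)\le1$$
*for all $x$ and $a$. Put $\ell(x)=|\{a:p_a(x)\ge\frac12\}|$. Then there is a point $x$ with $g(x)=0$ and $N(x)\le D$ that satisfies at least one of the following:*

1. *$2\ell(x)\ge D$;*
2. *$p_a(x)\le\frac12$ for all $a$, and $N(x)\le2\ell(x)+1$.*

*Proof.* Take $f$ from Lemma 5 with $P=[0,1]^n$, and write $x=f(\xi)$. If $j$ coordinates of $\xi$ equal $\pm1$, then $N(x)\le D+1-j$. In particular, $N(x)\le D$ always.

Fix $\varepsilon>0$. For $1\le a\le m$ and $1\le i\le D+1$, define
$$\begin{aligned}
C_0&=\{\xi:\ g(x)\ge\varepsilon\},\\
C_a&=\{\xi:\ |g(x)|\le\varepsilon,\ \ p_a(x)\ge\tfrac12+\varepsilon\},\\
E_i&=\{\xi:\ |g(x)|\le\varepsilon,\ \ \xi_i=1,\ \ p_a(x),p_a(\bar x)\le\tfrac12+\varepsilon\text{ for all }a\}.
\end{aligned}$$
These sets are closed and antipodal-free. Together with their negatives they cover $\Sigma^D$.

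By Fan's theorem, some $\xi$ lies, up to sign, in $D+1$ of them. At most one of these is $C_0$, so $|g(x)|\le\varepsilon$. Suppose that $j$ of them are sets $E_i$. Then at least $D-j$ are sets $C_a$ with $a\ge1$. Replacing $\xi$ by $-\xi$ if necessary, we obtain
$$2\ell(x)\ge D-j.$$
If $j=0$, alternative 1 holds. If $j\ge1$, then $p_a(x)\le\frac12+\varepsilon$ for all $a$, and
$$N(x)\le D+1-j\le2\ell(x)+1.$$

Now let $\varepsilon\to0$ along a sequence for which the same case occurs and the points $x$ converge. The function $N$ is lower semicontinuous and $\ell$ is upper semicontinuous. Hence the limit point has the required properties. ∎

## 4. Proof of Theorem 1

Put $t=\operatorname{cd}(\mathcal F)$. Fix a proper colouring of $\mathrm{KG}(\mathcal F)$ in which every closed neighbourhood contains at most $r$ colours. Since there is an edge, $r\ge2$. We must show that $3t\le4r-2$.

For a colour $a$, let $\mathcal U_a$ be the up-set of all sets containing a member of $\mathcal F$ of colour $a$. Put
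$$\mathcal U=\bigcup_a\mathcal U_a,\qquad
p_a(x)=\mu_x(\mathcal U_a),\qquad
G(x)=\mathbb E\,\tau_{\mathcal U}(Y_x).$$
The functions $p_a$ and $G$ are continuous. Since the colouring is proper, a set and its complement cannot both lie in $\mathcal U_a$. Therefore
$$p_a(x)+p_a(\bar x)\le1. \tag{5}$$

**Lemma 7.** *For every $x$,*
$$t\le \tfrac13N(x)+G(x)+G(\bar x).$$
*The inequality is strict if $N(x)>t$.*

*Proof.* Independently for each $i$, put $i$ in $Y$ with probability $\theta(x_i)$, put it in $Y'$ with probability $\theta(1-x_i)$, and otherwise erase it. The sets $Y,Y'$ are disjoint and are distributed as $Y_x,Y_{\bar x}$.

A point with $x_i\in\{0,1\}$ is never erased. Every other point is erased with probability in $(0,\frac13]$. Let $Z$ be the number of erased points, so that $\mathbb EZ\le N(x)/3$.

Deleting $\tau_{\mathcal U}(Y)$ suitable points from $Y$ and $\tau_{\mathcal U}(Y')$ from $Y'$ leaves two disjoint sets containing no member of $\mathcal F$. Thus, in every outcome,
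$$t\le Z+\tau_{\mathcal U}(Y)+\tau_{\mathcal U}(Y').$$
Take expectations. If $N(x)>t$, the displayed inequality is strict on the event $Z=N(x)$, which has positive probability. ∎

Call a set $I$ of colours *large at $x$* if $\mu_x\bigl(\bigcup_{a\in I}\mathcal U_a\bigr)\ge\frac12$.

**Lemma 8.** *If there are $r$ pairwise disjoint sets of colours that are large at $x$, then $G(\bar x)\le r/3$.*

*Proof.* Let these sets be $I_1,\dots,I_r$, and define the up-sets
$$\mathcal W_j=\Bigl\{S:\ [n]\setminus S\notin\bigcup_{a\in I_j}\mathcal U_a\Bigr\}.$$
The complement of a $\mu_{\bar x}$-random set has law $\mu_x$. Hence $\mu_{\bar x}(\mathcal W_j)\le\frac12$.

If $S$ lies in no $\mathcal W_j$, then its complement contains members of $\mathcal F$ of $r$ different colours. A member of $\mathcal F$ inside $S$ would then have $r+1$ colours in its closed neighbourhood, so $S\notin\mathcal U$. Thus $\mathcal U\subseteq\mathcal W_1\cup\dots\cup\mathcal W_r$. Now apply (1) and Lemma 3. ∎

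*Proof of Theorem 1.* Apply Lemma 6 with $D=2r-1$, the functions $p_a$, and $g(x)=G(x)-G(\bar x)$. For the resulting point $x$, write
$$N=N(x)\le2r-1,\qquad \ell=\ell(x),\qquad \gamma=G(x)=G(\bar x).$$
Lemma 7 gives
$$3t\le N+6\gamma,\quad\text{with strict inequality if }N>t. \tag{6}$$

**Case A: there are $r$ pairwise disjoint sets of colours that are large at $x$.**

By Lemma 8, $6\gamma\le2r$. If $N>t$, then (6) gives $3t<4r-1$, so $3t\le4r-2$. If $N\le t$, then (6) gives $t\le r$, so $3t\le3r\le4r-2$.

**Case B: there are no such $r$ sets.**

Each colour with $p_a(x)\ge\frac12$ is large by itself, so $\ell\le r-1$. Alternative 1 of Lemma 6 therefore fails. Consequently $p_a(x)\le\frac12$ for every colour, and $N\le2\ell+1$.

Set aside the $\ell$ colours with $p_a(x)=\frac12$. Add the other colours one at a time to a group, starting a new group whenever the current one becomes large. This produces $s\ge0$ large groups and one final group, possibly empty, that is not large. By the assumption of this case,
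$$\ell+s\le r-1.$$

Each of the $s$ large groups splits into two parts that are not large: its last colour and the rest. Hence $\mathcal U$ is a union of $\ell+2s+1$ up-sets of $\mu_x$-measure at most $\frac12$. At least one of them has measure less than $\frac12$. By (1) and Lemma 3,
$$3\gamma<\ell+2s+1\le2r-1-\ell.$$
Substituting in (6) gives
$$3t<(2\ell+1)+2(2r-1-\ell)=4r-1.$$
Again $3t\le4r-2$. ∎

## 5. Proof of Theorem 2

For $2\le t\le5$ we have $\lceil(3t+2)/4\rceil=t$, so Theorem 1 applies. The case $k=1$ is a complete graph. It remains to treat $n=2k+4$ with $k\ge2$.

We use the sharp local Borsuk–Ulam theorem, which goes back to Shchepin and to Izydorek and Jaworowski (see [16] and [2, Theorem A]).

**Local Borsuk–Ulam theorem.** *For $D\ge1$, every finite cover of $\Sigma^D$ by open antipodal-free sets has a point lying in at least $\lceil(D+3)/2\rceil$ of the sets.*

Suppose that $\mathrm{KG}(2k+4,k)$ has a proper colouring with at most five colours in every closed neighbourhood. A set of at most $k+4$ points is disjoint from some vertex. Therefore:

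$(*)$ The $k$-subsets of any set of at most $k+4$ points use at most four colours.

Keep the notation of Section 4, and let
$$P=\Bigl\{x\in[0,1]^n:\ \sum_i x_i=k+2\Bigr\}.$$

**Claim.** *If $x\in P$ and $N(x)\le7$, then at least one and at most four colours satisfy $p_a(x)>\frac12$.*

The Claim implies the theorem. Every point in the $6$-skeleton of $P$ has at most seven fractional coordinates. Take $f:\Sigma^6\to P$ from Lemma 5. The open sets $\{\xi:p_a(f(\xi))>\frac12\}$ are antipodal-free by (5). By the Claim, they cover $\Sigma^6$ and no point lies in five of them. This contradicts the local Borsuk–Ulam theorem.

*Proof of the Claim.* Since $\tau_{\mathcal U}(S)\ge|S|-(k-1)$,
$$G(\bar x)\ge\left(k+2-\tfrac76\right)-(k-1)=\tfrac{11}{6}>\tfrac53.$$
By Lemma 8 with $r=5$, at most four colours satisfy $p_a(x)>\frac12$.

Now suppose that $p_a(x)\le\frac12$ for every colour. Choose a $7$-element set $T$ containing all the fractional coordinates, and put $A=\{i\notin T:x_i=1\}$. Then $|A|<k$, since otherwise some $p_a(x)$ equals $1$.

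Let $\mathcal C$ be the set of colours of the $k$-sets $F$ with $A\subseteq F\subseteq A\cup T$. We check that $|\mathcal C|\le5$.

* If $|A|\le k-3$, apply $(*)$ to $A\cup T$.
* If $|A|=k-1$, any five such sets $F$ have a union of size at most $k+4$. Hence $(*)$ gives $|\mathcal C|\le4$.
* If $|A|=k-2$, suppose that six such sets have different colours. Each contains two of the seven points of $T$, so some $i\in T$ lies in at most one of them. Then $(A\cup T)\setminus\{i\}$ contradicts $(*)$.

For $a\in\mathcal C$, the up-set $\{S\subseteq T:A\cup S\in\mathcal U_a\}$ has measure $p_a(x)\le\frac12$ under $x|_T$. Apply (1) and Lemma 3 on the ground set $T$. This gives a set $S\subseteq T$ outside all these up-sets with
$$|A|+|S|\ \ge\ k+2-\tfrac76-\tfrac53\ >\ k-1.$$
So $A\cup S$ contains a $k$-set containing $A$. Its colour belongs to $\mathcal C$, which contradicts the choice of $S$. ∎
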